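# Enveloping algebras, Poisson covers, and reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be an arbitrary finite-dimensional complex Lie algebra. We prove that a reductive group of algebra automorphisms of $U(\mathfrak g)$ that fixes a character is isomorphic to a subgroup of $\operatorname{Aut}\mathfrak g$. The group may be finite or disconnected. The proof recovers a linear action from a finite Poisson cover that appears in the center of $U(\mathfrak g)$ modulo a large prime.

&nbsp;

An enveloping algebra has many more automorphisms than its Lie algebra. They need not respect the filtration or the coproduct, and already $U(\mathfrak{sl}_2)$ has wild ones [9]. One may still ask whether any new *symmetry group* appears in this way, that is, a finite or reductive group that acts faithfully on $U(\mathfrak g)$ but cannot act faithfully on $\mathfrak g$. For abelian $\mathfrak g$ the classical answer is that a reductive group with a fixed point acts faithfully on the tangent space there. For general $\mathfrak g$ the cotangent space at a character is only $\mathfrak g/[\mathfrak g,\mathfrak g]$, and may well be zero.

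Finite groups acting on $U(\mathfrak g)$, for $\mathfrak g$ semisimple, were studied by Alev and Polo [1], and Fleury [7] classified them for $\mathfrak{sl}_2$. The best result we know is that of Tikaradze [14]. He embeds every finite subgroup of $\operatorname{Aut}U(\mathfrak g)$ in $\operatorname{Aut}\mathfrak g$ under the following assumptions: $\mathfrak g$ is perfect and centerless, and $S(\mathfrak g)^{\mathfrak g}$ is generated by a regular sequence whose zero fiber is normal and has an open orbit. In this note we remove all assumptions on $\mathfrak g$, and we allow the group to be reductive.

Our construction has a parallel in the work of Brylinski and Kostant [3]. They show that the functions on a cover of a nilpotent orbit form a graded Poisson algebra, that the cover may be shared by several Lie algebras, and that its symmetries can be read off from one homogeneous component. We find a cover of the same kind in the center of $U(\mathfrak g)$ modulo $p$. It is shared by $\mathfrak g$ and its nonlinear copies. It is not graded, but it has finitely many distinguished graded limits. These form an affine space over $\mathbb F_p$, and so a reductive group fixes one of them.

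The study of automorphisms through the Poisson center modulo $p$ is due to Tsuchimoto [15] and to Belov-Kanel and Kontsevich [2], and was carried over to enveloping algebras in [14]. To prove that our cover is shared we adapt Katz's argument [11] that nilpotent $p$-curvature forces regular singularities.

## 1. The maximal symmetry group and the shared cover

Let $A=U(\mathfrak g)$. Actions of algebraic groups on $A$ are assumed rational. A *character* of $A$ is an algebra homomorphism to the ground field. The main result is

**Theorem 1.** *Let $\Gamma$ be a complex reductive group, not necessarily connected, acting faithfully on $A$ by algebra automorphisms. If $\Gamma$ fixes a character of $A$, then $\Gamma$ is isomorphic to a closed subgroup of $\operatorname{Aut}\mathfrak g$.*

Put $\mathfrak d=[\mathfrak g,\mathfrak g]$ and $\mathfrak a=\mathfrak g/\mathfrak d$. For $\theta\in\mathfrak a^*$ let $\tau_\theta$ be the automorphism $x\mapsto x+\theta(x)$ of $A$. These permute the characters transitively, so we may assume that $\Gamma$ fixes the augmentation $\varepsilon$. Let $\gamma_1$ be the action of $\gamma\in\Gamma$ on $\ker\varepsilon/(\ker\varepsilon)^2=\mathfrak a$.

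We use Malcev's splitting [12]. Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition, and put $\mathfrak n=[\mathfrak g,\mathfrak r]$ and $V=\mathfrak n/[\mathfrak n,\mathfrak n]$. Let $\mathfrak h$ be a Cartan subalgebra of the centralizer of $\mathfrak s$ in $\mathfrak r$, so that $\mathfrak r=\mathfrak h+\mathfrak n$. The weights of $\mathfrak h$ on $\mathfrak g$ lie in $\mathfrak a^*$, and we write $\mathfrak n_\alpha,V_\alpha$ for generalized weight spaces. The weights of $V$ generate a lattice $\Lambda$ that grades $\mathfrak g$.

Let $T$ be the torus with character group $\Lambda$, and let $\sigma:\mathfrak g\to\mathfrak a\to\mathfrak t$ be evaluation. Put
$$\mathfrak q=\mathfrak t\ltimes\mathfrak g,\qquad \mathfrak g^\natural=\{x-\sigma(x):x\in\mathfrak g\}.$$
Then $\mathfrak g^\natural=\mathfrak s\ltimes\mathfrak u$ is an ideal containing $\mathfrak d$, with $\mathfrak u$ nilpotent and $\mathfrak g^\natural/\mathfrak d=\mathfrak a$. Thus $\mathfrak q$ is the Lie algebra of an algebraic group $G=(S\times T)\ltimes\exp\mathfrak u$, whose character group is $\Lambda$.

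Any finite collection of such data is defined over a finitely generated ring $\Theta\subset\mathbb C$. By Cassels' theorem [4], every such ring embeds in $\mathbb Z_p$ for infinitely many $p$. The words *for large $p$* mean: for all these embeddings, once $\Theta$ is large enough. The data then reduce to $\mathbb F_p$, and we extend scalars to $k=\overline{\mathbb F}_p$, usually keeping the notation.

Let $Z$ be the center of $U=U(\mathfrak q_k)$. Extend $\xi(x)=x^p-x^{[p]}$ from $\mathfrak q_{\mathbb F_p}$ to $\mathfrak q_k$ by $k$-linearity. This identifies $k[\mathfrak q^*]$ with the $p$-center $Z_p\subset Z$. By Zassenhaus [16], the center of a modular enveloping algebra is a normal domain, and $Z$ is finite over $Z_p$ of degree a power of $p$. Lifting to $\mathbb Z_p$ gives a Poisson bracket $\{a,b\}=-[\tilde a,\tilde b]/p$ on $Z$ and on the center of $A_k$. By [10] (see also [14]),
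$$\{\xi(x),\xi(y)\}=\xi([x,y]).$$

Choose a basis $x_i$ of $\mathfrak g$ made of nilpotent elements of $\mathfrak s$, elements of the spaces $\mathfrak n_\alpha$, and elements of $\mathfrak h$ lifting a basis of $\mathfrak a$. Put $u_i=x_i-\sigma(x_i)$, and define a linear map $\eta:\mathfrak g^\natural_k\to A_k\cap Z$ by
$$
\eta(u_i)=\begin{cases}x_i^p=\xi(u_i)&\text{if }x_i\in\mathfrak d,\\ x_i^p-x_i^{p^2}=\xi(u_i)-\xi(u_i)^p-\xi(\sigma x_i)^p&\text{otherwise.}\end{cases}\tag{1}
$$
Since $p$th powers are Poisson central, $\eta$ is a Lie homomorphism. Its image generates a polynomial ring $P$ over which $A_k$ is finite. Let $R$ *be the ring of central elements of $A_k$ that are separable over the fraction field of $P$.* It is normal, and $\operatorname{Spec}R\to(\mathfrak g^\natural)^*$ is our cover.

Say that an automorphism has *degree at most $d$* if it and its inverse send $\mathfrak g$ to elements of degree at most $d$.

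**Theorem 2.** *Fix $d$. For large $p$, every automorphism of $A_k$ of degree at most $d$ preserves $R$.*

Let $\Sigma$ be the set of valuations of $R$ that are centered at $\varepsilon$ and extend the order of vanishing at the origin of $\operatorname{Spec}P$, with ramification index and residue degree $1$. It is finite. For $\nu\in\Sigma$ we have
$$S(\mathfrak g^\natural)\subset\operatorname{gr}_\nu R\subset\operatorname{Frac}S(\mathfrak g^\natural).$$

**Theorem 3.** *Assume that $\mathfrak g$ has no nonzero semisimple ideal. Fix $d$, and let $p$ be large.*

(i) *The set $\Sigma$ is nonempty, and the $\tau_\alpha$, $\alpha\in\Lambda$, permute it transitively.*

(ii) *An automorphism $\phi$ of $A_k$ of degree at most $d$ that fixes $\varepsilon$ permutes $\Sigma$. For $\nu\in\Sigma$, taking the initial form of $\phi\eta(u)$ defines a linear automorphism of $\mathfrak g^\natural$.*

## 2. Explanation of the construction

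Two examples show why $R$ is used. For the Heisenberg algebra the full center is $k[x^p,y^p,z]$, with $\{x^p,y^p\}=z^p$. Its cotangent Lie algebra at $\varepsilon$ is abelian, so the full center is too large. The $p$-center, on the other hand, is not invariant. For $\mathfrak{sl}_2\oplus\mathbb Ct$, the automorphism $t\mapsto t+c$, with $c$ the Casimir element, moves $t^p$ out of it.

Two lemmas in characteristic zero account for the remaining features of Section 1. The first will let us return from $\mathfrak g^\natural$ to $\mathfrak g$, and the second disposes of semisimple ideals. In both, $\gamma$ is an automorphism of $A$ fixing $\varepsilon$.

The ideal $J=A\mathfrak n$ is the common annihilator of the finite-dimensional simple modules, so $\gamma J=J$. Put $B=A/J=U(\mathfrak s\oplus\mathfrak a)$. We have $\bigcap J^m=0$ and $J/J^2=V\otimes B$. In such a tensor product the left action is always diagonal and the right action is on the second factor.

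**Lemma 1.** *The map $\alpha\mapsto\alpha^\gamma=\alpha\circ\gamma_1$ permutes the weights of $V$, and*
$$\gamma(A\mathfrak n_{\alpha^\gamma}+J^2)=A\mathfrak n_\alpha+J^2.$$
*Moreover $\varepsilon\tau_{t\alpha}\gamma=\varepsilon\tau_{t\alpha^\gamma}$ for $\alpha\in\Lambda$ and $t\in\mathbb C$.*

*Proof.* Let $x\in\mathfrak r$. The image of $y=\gamma x$ is central in $B$. Let $f(\lambda,a)$ be its Harish-Chandra polynomial, which is Weyl group invariant in $\lambda$.

The operator $\operatorname{ad}y$ on $V\otimes B$ satisfies a polynomial equation, because $\operatorname{ad}x$ does. Tensor $V_\alpha\otimes B$ over $B$ with a Verma module. The eigenvalues of $\operatorname{ad}y$ become
$$f(\lambda+\omega,a+\alpha)-f(\lambda,a),$$
where $\omega$ runs through the $\mathfrak s$-weights of $V_\alpha$. These polynomials take finitely many values, so they are constant. Each therefore equals $\partial_\omega f+\partial_\alpha f$.

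The weights $\omega$ sum to zero, so $\partial_\alpha f$ is constant. Then each $\partial_\omega f$ is constant, and it vanishes by Weyl group invariance. Evaluation at $\varepsilon$ gives $\partial_\alpha f=\alpha(\gamma_1x)$. This identity is additive in $\alpha$, and it proves the last assertion.

Verma modules are jointly faithful, so $\alpha^\gamma(x)$ is the only eigenvalue of $\operatorname{ad}\gamma x$ on $V_\alpha\otimes B$. Hence $V_\alpha\otimes B\subset\gamma(V_{\alpha^\gamma}\otimes B)$. Summing over $\alpha$ gives equality. ∎

Write $\mathfrak g=\mathfrak s_0\oplus\mathfrak g_1$, where $\mathfrak s_0$ is the largest semisimple ideal. Then $\mathfrak s=\mathfrak s_0\oplus\mathfrak s_1$, and $\mathfrak s_1$ acts faithfully on $V$. Let $\mathfrak z$ be the augmentation ideal of the center of $B$, and put $U_0=B/\mathfrak zB$. This is the quotient of $U(\mathfrak s)$ at the trivial central character.

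**Lemma 2.** *The ideal $A\mathfrak s_0$ is $\gamma$-stable. If $\gamma$ has finite order and acts trivially on $U_0$ and on $A/A\mathfrak s_0=U(\mathfrak g_1)$, then $\gamma=1$.*

*Proof.* The modules $(J/J^2)^{\otimes m}\otimes_B\mathbb C_\theta=V^{\otimes m}\otimes\mathbb C_\theta$, for $m\ge0$ and $\theta\in\mathfrak a^*$, have common annihilator $A\mathfrak s_0+J$. This ideal is therefore stable, and the intersection of its powers is $A\mathfrak s_0$.

For the second assertion we first show, following [14], that $\gamma$ is trivial on $\mathfrak z/\mathfrak z^2$. Otherwise there is a tangent vector $\psi:Z(B)\to\mathbb C[e]/(e^2)$ at $\mathfrak z$ that is an eigenvector with eigenvalue $\ne1$. The $\gamma$-invariants in $B\otimes_\psi\mathbb C[e]/(e^2)$ form a copy of $U_0$, so this algebra is $U_0[e]/(e^2)$. Applying $\varepsilon$, we see that $\psi$ extends to $B$, and hence factors through $S(\mathfrak a)$. But $\gamma$ is trivial on $S(\mathfrak a)$, a contradiction.

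Since $\bigcap\mathfrak z^mB=0$, it follows that $\gamma$ is trivial on $B$. An eigenspace of $\gamma$ on $J/J^2$ is now a finitely generated projective right $B$-module, hence stably free. If the eigenvalue is not $1$, its fiber at $\varepsilon$ vanishes, so it has rank zero and is zero. Thus $\gamma$ is trivial on every $J^m/J^{m+1}$, and so on $A$. ∎

## 3. Methods of proof

In this section $G$ may be any connected linear algebraic group, with Lie algebra $\mathfrak q$. Let $F=\operatorname{Frac}Z_p$, and let $Z^s\subset Z$ be the ring of elements separable over $F$. Define $\delta:F\to F((s))$ by $(\delta f)(\chi)=f(s\chi)$. A *branch* is an embedding $Z^s\to F[[s]]$ extending $\delta$. The following general result underlies Theorem 3.

**Theorem 4.** *Let $p$ be large.*

(i) *There is a finite extension $F'$ of $F$ such that all embeddings of $Z^s$ in $\overline{F'((s))}$ extending $\delta$ take values in $F'[[s]]$.*

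(ii) *If $Z_p\subset Z'\subset Z^s$, every embedding $Z'\to F[[s]]$ extending $\delta$ extends to a branch. In particular branches exist.*

(iii) *The automorphisms $\tau_\alpha$, for $\alpha$ a character of $G$, permute the branches transitively.*

We begin over $\mathbb C$. Choose a torus $T_0\subset G$ of largest dimension such that $G\cdot(\mathfrak q^*)^{T_0}$ is dense. Let $C$ be its centralizer and $W=N_G(T_0)/C$, and identify $(\mathfrak q^*)^{T_0}$ with $\mathfrak c^*$. Write $\mathfrak c=\mathfrak t_0\oplus\mathfrak m$, where $\mathfrak m$ is the Lie algebra of a connected normal subgroup $M\subset C$.

**Lemma 3.** *The map $G\times^{N_G(T_0)}\mathfrak c^*\to\mathfrak q^*$ is birational. Generic stabilizers of $M$ on $\mathfrak m^*$ have unipotent identity component. Every $W$-invariant character of $T_0$ has a positive multiple that extends to $G$.*

*Proof.* Let $\chi\in\mathfrak c^*$ be generic. Density gives $\mathfrak q\chi+\mathfrak c^*=\mathfrak q^*$, that is, $\mathfrak q_\chi\subset\mathfrak c$. Maximal tori of stabilizers in $\mathfrak q^*$ fall into finitely many conjugacy classes. By its choice, $T_0$ is therefore a maximal torus of $G_\chi^\circ$. Being central, it is the only one. This proves the first two assertions.

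A multiple $\omega$ of a $W$-invariant character extends to $N_G(T_0)$. It then defines a $G$-equivariant line bundle on an invariant open subset of $\mathfrak q^*$. That subset has trivial Picard group, and linearizations of the trivial bundle by a connected group are given by characters. The resulting character of $G$ restricts to $\omega$. ∎

**Lemma 4.** *For large $p$, the center of $U(\mathfrak m_k)$ is purely inseparable over its $p$-center.*

*Proof.* Over $\mathbb C$, choose a dense invariant open set $X\subset\mathfrak m^*$ with a geometric quotient, on which stabilizers have minimal dimension and unipotent identity component. Every $\chi\in X$ has a solvable polarization $\mathfrak b$ [5, §1.12]. It is algebraic, since its algebraic hull has the same derived algebra. Write $\mathfrak b=\mathfrak b_t\ltimes\mathfrak b_u$ for its toral and unipotent parts.

Put $Y=(\chi+\mathfrak b_u^\perp)\cap X$. For $\chi'\in Y$ the algebra $\mathfrak b$ is again a polarization. It therefore contains $\mathfrak m_{\chi'}$, and so $\mathfrak m_{\chi'}\subset\mathfrak b_u$. Hence $Y$ is everywhere tangent to the orbits, and $Y\subset M\chi$. These facts persist for a geometric generic $\chi$ in large characteristic, where we may also assume that $M_\chi$ has fewer than $p$ components.

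In this proof label $p$-characters by $x^p-x^{[p]}=\chi(x)^p$. For large $p$ the maximal dimension of a simple module is $p^{(\dim\mathfrak m-\operatorname{ind}\mathfrak m)/2}=p^{\operatorname{codim}\mathfrak b}$ [13, Theorem 1.1]. All simple modules with generic $p$-character have this dimension [16]. So the simple modules with $p$-character $\chi'\in Y$ are exactly those induced from one-dimensional $U_{\chi'}(\mathfrak b)$-modules $f$.

The pairs $(\chi',f)$ form an open subset of an affine space, since $f|_{\mathfrak b_u}$ is fixed, while $f|_{\mathfrak b_t}$ is arbitrary and determines $\chi'|_{\mathfrak b_t}$. Their central characters thus form a connected family in the preimage of $M\chi$ in the spectrum of the center. That preimage is a finite disjoint union of open $M$-orbits. Hence $M_\chi$ is transitive on the fiber over $\chi$, which therefore has fewer than $p$ points. The number of these points is the separable degree, a power of $p$, so it is $1$. ∎

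We next construct a test for separability. Over $\mathbb C$, choose a finite-dimensional $G$-module $E$ such that $\mathfrak m$ acts faithfully on $E_0=E^{T_0}$. One exists because $\mathbb C[G]^{T_0}$ maps onto $\mathbb C[C/T_0]$. Regard the $T_0$-weights of $E$ as elements of $\mathfrak c^*$ vanishing on $\mathfrak m$.

At a generic $\chi\in\mathfrak c^*$, the differentials of rational $G$-invariants span $\mathfrak q_\chi\supset\mathfrak t_0$. So for each weight $\omega\ne0$ there are homogeneous semi-invariants $\bar a,\bar b$ of the same weight with
$$\partial_\omega(\bar a/\bar b)|_{\mathfrak c^*}\ne0.\tag{2}$$
Their symmetrizations give a central element $c_\omega=ab^{-1}$ of the skew field $D$ of $U(\mathfrak q)$.

Now $E\otimes D$ is a $D$-bimodule, since nonzero elements of $U(\mathfrak q)$ act injectively on the left, as their symbols show. Let $\mathcal M\subset E\otimes D$ be the common generalized kernel of the operators $\operatorname{ad}c_\omega$. Fix a right $D$-basis of $\mathcal M$ inside $E\otimes U(\mathfrak q)$. Computing this kernel involves finitely many identities in $D$. So for large $p$ the basis reduces to a basis of the corresponding kernel over $k$. In particular *its degree does not depend on $p$*. We now work over $k$.

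Let $\tilde{\mathfrak c}^*\to\mathfrak c^*$ be the pullback of the Artin–Schreier cover $\lambda\mapsto\lambda^p-\lambda$ of $\mathfrak t_0^*$. Its coordinate ring is $U(\mathfrak t_0)\otimes Z_p(\mathfrak m)$. Put
$$F'=k(G\times^C\mathfrak c^*),\qquad F''=k(G\times^C\tilde{\mathfrak c}^*),\qquad \Pi=\mathfrak t_0^*(\mathbb F_p).$$
By Lemma 3, $F''/F$ is Galois with group $\Pi\rtimes W$.

**Lemma 5.** *For $z\in Z$ the operator $\operatorname{ad}z$ is nilpotent on $\mathcal M$. It is zero if and only if $z\in Z^s$. Furthermore $Z^s$ embeds in $F''$ over $Z_p$, and under this embedding $\tau_\alpha$ becomes translation by $\alpha|_{\mathfrak t_0}\in\Pi$.*

*Proof.* Grade $\mathfrak q=\mathfrak q_-\oplus\mathfrak c\oplus\mathfrak q_+$ and $E$ by a general cocharacter of $T_0$. Let $h$ be the Harish-Chandra projection from $U$ to $U(\mathfrak c)$ along $\mathfrak q_-U+U\mathfrak q_+$. It is multiplicative on $Z$ and on elements of degree zero. Comparing symbols and using (2), we find $\tau_\omega h(c_\omega)\ne h(c_\omega)$.

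Let $\chi$ be a geometric generic point of $\mathfrak c^*$. It is $G$-conjugate to a geometric generic point of $\mathfrak q^*$, and $\mathcal M$ is $G$-stable. So we may compute in the fiber $U_\chi$.

By Lemma 4, the characters $\zeta_\lambda$ of the center of $U(\mathfrak c)$ lying over $\chi$ are determined by their restrictions $\lambda$ to $\mathfrak t_0$. They are injective, as $\chi$ is generic. Put $N=U_\chi(\mathfrak c)$, and let $\operatorname{Ind}$ denote reduced induction from $\mathfrak c+\mathfrak q_+$. Every simple $U_\chi$-module occurs in $\operatorname{Ind}N$.

The module $E\otimes\operatorname{Ind}N$ is filtered by the modules $\operatorname{Ind}(E_\omega\otimes N)$. If $z\in Z$ has degree zero, the eigenvalues of $\operatorname{ad}z$ on such a subquotient are
$$\zeta_{\lambda+\omega}h(z)-\zeta_\lambda h(z).$$
For $\omega\ne0$, the corresponding eigenvalues of $\operatorname{ad}c_\omega$ are nonzero. Hence
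$$\mathcal M_\chi\otimes_{U_\chi}\operatorname{Ind}N\simeq\operatorname{Ind}(E_0\otimes N),\tag{3}$$
and $\operatorname{ad}z$ is nilpotent there. Since $\mathcal M_\chi$ is a projective right module, $\operatorname{ad}z$ is nilpotent on $\mathcal M_\chi$. Central elements of nonzero degree are themselves nilpotent in $U_\chi$. This proves the first assertion.

Let $Z^\circ$ be the set of $z\in Z$ with $\operatorname{ad}z=0$ on $\mathcal M$. It is a $G$-stable $Z_p$-algebra. It contains $Z^s$, because left and right multiplication by a separable element are commuting semisimple $F$-linear operators.

If $z\in Z^\circ$, then (3), applied to its degree zero component, shows that $h(z)$ commutes with $E_0\otimes U(\mathfrak c)$. Filter by degree in $\mathfrak m$. Since $E_0$ is faithful, the symbol of $h(z)$ has vanishing partial derivatives in the variables from $\mathfrak m$. Subtracting an element of $U(\mathfrak t_0)\otimes Z_p(\mathfrak m)$ and repeating, we get $h(z)\in k[\tilde{\mathfrak c}^*]$.

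The group $G$ acts on $Z$ through Frobenius. After removing this twist, $z\mapsto(g\mapsto h(g^{-1}z))$ is a homomorphism $Z^\circ\to k[G\times\tilde{\mathfrak c}^*]$. On $Z_p$ it is pullback from $\mathfrak q^*$, so it is injective. Its image is algebraic over $F$, hence fixed by the connected group $C$, and so lies in $F''$. Since $F''/F$ is separable, $Z^\circ=Z^s$. Finally, $\tau_\alpha$ commutes with $G$ and with $h$, and it fixes the $p$-center. ∎

*Proof of Theorem 4.* Extend $\delta$ to $\iota_0:F''\to F'((s))$ by scaling $\chi\in\mathfrak c^*$ and taking the solution of $\lambda^p-\lambda=s\chi|_{\mathfrak t_0}$ that vanishes at $s=0$. This embedding is $W$-equivariant, where $W$ acts on coefficients.

All embeddings of $Z^s$ over $\delta$ are obtained by composing $\iota_0$ with elements of $\Pi\rtimes W$. Together with integrality this gives (i).

Their number is a power of $p$, and $p>|W|$, so $\Pi$ permutes them transitively. They therefore form an affine space over $\mathbb F_p$, on which $W$ acts affinely. The branches are its fixed points. The same holds for $Z'$, and restriction is an equivariant affine surjection. Averaging over $W$ gives (ii), and shows that $\Pi^W$ is transitive on branches. By Lemma 3, the characters of $G$ map onto $\Pi^W$ for large $p$. This gives (iii). ∎

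## 4. The linear part of an automorphism

We return to the group $G$ of Section 1. By (1), $Z_p$ is finite and étale over $P[\xi(\mathfrak t)]$. So $A_k\cap Z^s\subset R$. Conversely, the derivations from $\mathfrak t$ kill $P$, hence $R$. Thus
$$R=A_k\cap Z^s.$$

*Proof of Theorem 2.* Let $\phi$ have degree at most $d$. Since $\phi R$ is separable over $\phi P$, it suffices to prove that $z=\phi\eta(u_i)$ lies in $Z^s$. Put $y=\phi(x_i)$, so that $z=y^p$ or $z=y^p-y^{p^2}$. Below, "bounded" means bounded independently of $p$ and $\phi$.

Filter $U$ by giving $\phi(\mathfrak g)$ degree $1$ and $\mathfrak t$ degree $d^2$. The associated graded ring is a polynomial ring, so the degree extends multiplicatively to $D$. The derivation $\partial=\operatorname{ad}y$ does not raise degrees. On the elements of $U$ of degree at most $d^2$, a space of bounded dimension, its eigenvalues lie in $\mathbb F_p$, and they are zero if $x_i\in\mathfrak d$. Hence $\operatorname{ad}z$ kills these elements, and $z\in Z$.

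Let $\nabla=\operatorname{ad}y$ on $\mathcal M$, and let $m$ belong to the fixed basis. We have $\nabla(ma)=(\nabla m)a+m\,\partial a$, so $\mathcal M$ is a right module over the Ore ring $D[X;\partial]$. By Lemma 5, $m$ is killed by a monic polynomial $Q\in k[X]$. Its annihilator is generated by a monic $L$ of order $r\le\dim E$, and $Q=LL'$.

Define the degree of an element of $D[X;\partial]$ to be the largest degree of its coefficients. This is additive on products, because the associated graded ring is an Ore extension of a domain. Now $Q$ has degree zero, and the monic elements $L,L'$ have degree at least zero. So all coefficients of $L$ have degree at most zero.

It follows by induction that every $\nabla^jm$ is a combination of $m,\dots,\nabla^{r-1}m$ with coefficients of degree at most zero. These $r$ vectors have bounded degree. Hence all $\nabla^jm$ lie in a subspace of $E\otimes U$ of bounded dimension.

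For large $p$ the Jordan blocks of $\nabla$ on $k[\nabla]m$ thus have size less than $p$, and $\nabla^p$ is semisimple there. The operator $\operatorname{ad}z$ is nilpotent and is a polynomial in $\nabla^p$, so it kills $m$. By Lemma 5, $z\in Z^s$. ∎

Until further notice, assume $\mathfrak s_0=0$.

**Lemma 6.** *The augmentation is the only point of $\operatorname{Spec}Z$ over $0\in\mathfrak q^*$.*

*Proof.* Let $\mathfrak b$ be a Borel subalgebra of $\mathfrak s\oplus\mathfrak t$. Every restricted simple module is the head of a baby Verma module for $\mathfrak s\oplus\mathfrak t$, say of weight $\mu$. The restricted module induced from $\mu$ on $\mathfrak b$ to $\mathfrak q$ has the same simple head, so it is indecomposable. It has a filtration containing the baby Verma modules of weights $\mu$ and $\mu+\beta$, for every weight $\beta$ of $\mathfrak u$. These therefore have the same central character. Since $\mathfrak s\oplus\mathfrak t$ acts faithfully on $\mathfrak u$, the $\beta$ span all weights modulo $p$. ∎

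Let $\mathcal O$ be the valuation ring of $\overline{k((s))}$. An *arc* is a $k$-algebra homomorphism to $\mathcal O$. We use the following form of going-down. For a finite extension of domains with normal base, an arc of the base lifts to an arc centered at any prescribed point over its center. Indeed, in a normal closure the automorphism group is transitive on such points.

**Lemma 7.** *Let $\iota$ be a branch and let $z\in Z^s$, $\varepsilon(z)=0$.*

(a) *For every arc $\zeta$ of $Z$ centered at $\varepsilon$, one has $|\zeta(z)|\le\max_{x\in\mathfrak q}|\zeta\xi(x)|$.*

(b) *One has $\iota(z)=s\rho(z)+O(s^2)$ with $\rho(z)\in\mathfrak q$, and $\rho$ is a Lie homomorphism.*

(c) *For each $\chi\in\mathfrak q^*$ there is an arc $\zeta_\chi$ of $Z$ lying over $s\chi$ such that $\zeta_\chi(z)=s\chi(\rho z)+o(s)$ for all such $z$.*

*Proof.* Let $X^m+\sum f_jX^{m-j}$ be the minimal polynomial of $z$ over $Z_p$. By Lemma 6 it equals $X^m$ at the origin. By Theorem 4(i), after applying $\delta$ all its roots lie in $sF'[[s]]$. So $f_j$ vanishes to order $j$, which gives (a).

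The element $\rho(z)\in F$ is a root of the monic homogeneous polynomial formed from the degree $j$ parts of the $f_j$. So it is a linear form. Next, $\iota\{a,b\}=s^{-1}\{\iota a,\iota b\}$ holds on $Z_p$, and hence on $Z^s$ by separability. This gives (b).

The elements $\iota(z)/s$ generate a finite extension of $k[\mathfrak q^*][s]$ inside $F[[s]]$. Lift the arc $(\chi,s)$ through the point at which $\iota(z)/s=\chi(\rho z)$, and extend it to $Z$. This gives (c). ∎

*Proof of Theorem 3.* We claim that $\Sigma$ consists exactly of the valuations $\operatorname{ord}_s\circ\iota$, for $\iota$ a branch. By (1), such a valuation has the required restriction to $P$. The leading coefficients of elements of $\iota(R)$ lie in $F$ and are algebraic over $\operatorname{Frac}S(\mathfrak g^\natural)$, so they lie in that field. Thus the valuation belongs to $\Sigma$.

Conversely, $\nu\in\Sigma$ embeds $R$ in the completion of $\operatorname{Frac}P$. It therefore gives a map $R\otimes_PZ_p\to F[[s]]$ extending $\delta$. The source is smooth over $R$, hence a product of normal domains. Both this map and the multiplication map to $Z^s$ factor through the domain containing the point $(\varepsilon,0)$. Both are injective on that domain, which is finite over $Z_p$. Theorem 4(ii) now proves the claim, and Theorem 4(iii) proves (i).

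For (ii), let $\zeta$ be an arc of $R$ centered at $\varepsilon$. Extend it by zero on $\xi(\mathfrak t)$, and lift it to an arc of $Z$ centered at $\varepsilon$. By (1) and Lemma 7(a),
$$\max_i|\zeta\eta(u_i)|=\max\{|\zeta(z)|:z\in R,\ \varepsilon(z)=0\}.$$
By Theorem 2 the right side does not change when $\zeta$ is replaced by $\zeta\phi$.

Suppose that $\chi\in\mathfrak q^*$ kills $\rho\phi\eta(\mathfrak g^\natural)$. Then $\zeta_\chi\phi\eta=o(s)$, so $\zeta_\chi\eta=o(s)$, and $\chi$ kills $\mathfrak g^\natural$. Thus the image of $\rho\phi\eta$ contains $\mathfrak g^\natural$. By dimension, $\rho\phi\eta$ is a bijection onto $\mathfrak g^\natural$. It follows at once that $\nu\phi\in\Sigma$. ∎

*Proof of Theorem 1.* We keep the assumption $\mathfrak s_0=0$ for the first three steps. The elements of $\Gamma(k)$ have bounded degree. They lift to the Witt vectors, so they preserve the Poisson bracket.

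*Step 1. A fixed valuation.* The group $\Gamma^\circ(k)$ is generated by divisible groups, so it acts trivially on $\Sigma$. Let $\gamma$ run through representatives of $\Gamma/\Gamma^\circ$, and $\alpha$ through a basis of $\Lambda$. By Lemma 1 the automorphisms
$$\phi_t=\tau_{t\alpha}\,\gamma\,\tau_{-t\alpha^\gamma},\qquad t\in k,$$
fix $\varepsilon$. They have bounded degree, so they permute $\Sigma$.

We claim that $\nu\phi_t$ is independent of $t$. Some $\nu'\in\Sigma$ occurs for infinitely many $t$. Since $\phi_t(z)$ is polynomial in $t$, we have $\nu'\le\nu\phi_t$ on $R$ for every $t$. But if $\nu''\ne\nu'$ lies in $\Sigma$, weak approximation gives a fraction with $\nu'>\nu''$. Clearing its denominator by an element of $P$ gives such an element of $R$. This proves the claim.

Comparing $t=0$ with $t=1$ gives $\nu\tau_\alpha\gamma=\nu\gamma\tau_{\alpha^\gamma}$. So $\Gamma/\Gamma^\circ$ acts by affine maps on the $\mathbb F_p$-affine space $\Sigma$. Its order is prime to $p$, so it fixes the barycenter $\nu$ of an orbit.

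Now $\Gamma(k)$ acts on $\operatorname{gr}_\nu R$ and preserves $\mathfrak g^\natural$. By Lemma 7(b) we obtain a homomorphism of algebraic groups
$$\ell:\Gamma_k\to\operatorname{Aut}\mathfrak g^\natural_k,\qquad \ell(\gamma)=\rho\gamma\eta.$$
Suppose that $\gamma$ has order prime to $p$ and $\ell(\gamma)=1$. Then $\gamma$ is trivial on $\operatorname{gr}_\nu R$, hence on $R$. Taking symbols in (1) shows that $\gamma x_i-x_i$ is a constant, and it is zero because $\gamma$ fixes $\varepsilon$. So $\gamma$ acts trivially on $A_k$.

*Step 2. The action on $\mathfrak a$ and on $V$.* Let $\theta\in\mathfrak a^*(\mathbb F_p)$, extended by zero on $\mathfrak t$. The one-dimensional module $s^{1/p}\theta$ lies over $s\theta$. Tensoring with it and using Lemma 6 shows that its central character is the only one over $s\theta$, and so equals $\zeta_\theta$. On this module $\gamma x_i$ acts by $s^{1/p}\theta(\gamma_1x_i)+O(s^{2/p})$. Hence
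$$\theta(\ell(\gamma)u_i)=\theta(\gamma_1x_i)^p.\tag{4}$$

Next let $v\in\mathfrak n_{\alpha^\gamma}$ be a basis vector. Let $\chi$ vanish on the ideal $\mathfrak n_\alpha+[\mathfrak n,\mathfrak n]$, and take a simple module with central character $\zeta_\chi$. That ideal acts on it by zero, so by Lemma 1 the element $\gamma v$ acts like an element of $J^2$.

The operators from $\mathfrak q$ and $s^{-1/p}\mathfrak n$ span a Lie algebra over $\mathcal O$. They are spanned by operators integral over $\mathcal O$, so they generate a finite $\mathcal O$-algebra. Hence the eigenvalues of $\gamma v$ are $O(s^{2/p})$, and $\zeta_\chi((\gamma v)^p)=o(s)$. Thus $\chi(\ell(\gamma)v)=0$, and we conclude that
$$\ell(\gamma)\mathfrak n=\mathfrak n,\qquad \ell(\gamma)V_{\alpha^\gamma}=V_\alpha.\tag{5}$$

*Step 3. Removing Frobenius.* A derivation $\partial$ satisfies $\partial(x^q)=(\operatorname{ad}x)^{q-1}\partial x$ for $q=p,p^2$. It follows from (1) that derivations of bounded degree kill $\eta(\mathfrak g^\natural)$. So $d\ell=0$, and $\ell=\ell'\circ\mathrm{Fr}$.

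The weights of $\ell$ on $\mathfrak d$ occur in the $\Gamma$-module generated by the $x_i^p$, so they are $O(p)$. By (4), $\ell'$ acts on $\mathfrak a$ by $\gamma\mapsto\gamma_1$. Hence the weights of $\ell'$ are bounded independently of $p$.

*Step 4. Semisimple ideals.* Now let $\mathfrak g$ be arbitrary. By Lemma 2, $\Gamma$ acts on $U(\mathfrak g_1)$, and Steps 1–3 apply to this action.

The group also acts on $U_0$. For large $p$, the center of $U_0$ is generated by $\xi(\mathfrak s)$ and is the Poisson algebra of functions on the nilpotent cone [14]. Its cotangent Lie algebra at the vertex is $\mathfrak s$, and this gives $\Gamma_k\to\operatorname{Aut}\mathfrak s_k$. As above, this map is Frobenius composed with a representation with bounded weights. Again as above, an element of its kernel of order prime to $p$ is trivial on $U_0$, because $\operatorname{gr}U_0$ is a domain.

By Lemma 2 this representation preserves $\mathfrak s_0$. Its quotient $\mathfrak s_1$ is determined by the action on $U(\mathfrak g_1)$. We obtain
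$$\ell':\Gamma_k\to\operatorname{Aut}(\mathfrak s_0)\times\operatorname{Aut}(\mathfrak g_1^\natural).$$
An element of the kernel of order prime to $p$ is trivial on both $U(\mathfrak g_1)$ and $U_0$.

By Lemma 2, $\Gamma$ acts faithfully on this pair of algebras over $\mathbb C$, and hence for large $p$. A nontrivial closed normal subgroup of $\Gamma(k)$ contains a nontrivial element of order prime to $p$. So $\ell'$ is injective on points.

*Step 5. Return to characteristic zero.* For a fixed finite saturated set of weights, the largest submodule of $k[\Gamma^\circ]$ with those weights has finite dimension independent of the characteristic [6], [8, II.A]. So the matrix coefficients of $\ell'$ lie in the reduction of a fixed finite-dimensional subspace of $\mathbb C[\Gamma]$.

Consider the existence of a homomorphism with such coefficients that is injective on points, induces $\gamma_1$ on $\mathfrak a$, and satisfies (5). This is a constructible condition on $\operatorname{Spec}\Theta$. It holds on a dense set, so it holds over $\mathbb C$. We may therefore regard $\Gamma$ as a subgroup of $\operatorname{Aut}\mathfrak g^\natural$ with these properties.

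Let $H$ be the group of automorphisms of $\mathfrak g^\natural$ that preserve $\mathfrak n$ and are trivial on $V$ and on $\mathfrak g^\natural/\mathfrak n$. It is unipotent, and by (5) the group $\Gamma$ normalizes $TH$. A Levi subgroup of $\Gamma TH$ containing $\Gamma$ meets $TH$ in an $H$-conjugate of $T$. So after conjugation by $H$ we may assume that $\Gamma$ normalizes $T$.

Then $\Gamma$ acts on $\mathfrak q=\mathfrak t\ltimes\mathfrak g^\natural$. By (5), its action on $\Lambda$ is dual to its action $\gamma_1$ on $\mathfrak a$. Hence $\sigma:\mathfrak a\to\mathfrak t$ is equivariant. It follows that $\Gamma$ preserves the graph
$$\{u+\sigma(u):u\in\mathfrak g^\natural\}=\mathfrak g,$$
and acts faithfully on it. ∎

## 5. An application to gradings and finite symmetries

For abelian $\mathfrak g$, the hypothesis of Theorem 1 is the existence of a fixed point for a reductive group on affine space. We make no claim about that classical problem, nor do we claim that $\Gamma$ is *conjugate* to a group of linear automorphisms. In many cases, however, the hypothesis is automatic.

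**Theorem 5.** (i) *If $\mathfrak g$ is perfect, the reductive groups that act faithfully on $U(\mathfrak g)$ are, up to isomorphism, exactly the reductive subgroups of $\operatorname{Aut}\mathfrak g$. In particular $\operatorname{Aut}U(\mathfrak g)$ and $\operatorname{Aut}\mathfrak g$ have the same finite subgroups up to isomorphism.*

(ii) *For arbitrary $\mathfrak g$, a torus, a finite cyclic group, or a group of prime power order acts faithfully on $U(\mathfrak g)$ if and only if it acts faithfully on $\mathfrak g$.*

*Proof.* In (i) there is only one character. In (ii) the group acts on the affine space $\mathfrak a^*$ of characters. The fixed locus has Euler characteristic $1$ for a torus or a cyclic group, and congruent to $1$ modulo $l$ for an $l$-group. So it is nonempty, and Theorem 1 applies. The converses are clear. ∎

Consequently *$U(\mathfrak g)$ has a $\mathbb Z^r$-grading whose support generates $\mathbb Z^r$ if and only if $\mathfrak g$ has one, and it has an automorphism of order $m$ if and only if $\mathfrak g$ has one.* If $\operatorname{Aut}\mathfrak g$ is unipotent, then $\operatorname{Aut}U(\mathfrak g)$ is torsion free.
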